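\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\PU}{\mathbf{PU}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title[Products of conjugacy classes]
{A sharp threshold for products of conjugacy classes in compact simple Lie groups}
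\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact simple Lie group of any type.
To each conjugacy class $C$ we attach a vector $\delta(C)$, computed from its Kac coordinates.
We prove that $C_1\cdots C_k$ contains the class of $\exp(2\pi i\rho/h^\vee)$
if and only if $\sum_j\delta(C_j)$ dominates the Weyl vector $\rho$.
This solves in closed form the multiplicative Horn problem with one class equal to that class.
It follows that, as the rank grows, the Haar measure of an arbitrary product of classes
jumps from $0$ to $1$ at an explicit threshold.
As examples, we treat involutions in $\SU(n)$ and in $\EE_8$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $G$ be a compact, connected, simply connected, simple Lie group of rank $r$,
and let $C_1,\dots,C_k$ be conjugacy classes in $G$.
We ask which elements belong to the product $C_1\cdots C_k$, and at what point this product fills the group.
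For a noncentral class $C$, the least $k$ with $C^k=G$ is called the {\em covering number} $\cn(C)$.

For finite simple groups, Liebeck and Shalev \cite{LS} found the covering numbers up to an absolute constant,
and Mar\'oti and Pyber \cite{MP} extended their bound to products of different classes.
For compact Lie groups, Nikolov and Segal \cite[Proposition 5.11]{NS} gave a bound depending on the rank.
Dowerk and Thom \cite{DT} obtained bounds for $\PU(n)$ that do not depend on $n$;
they agree with the natural lower bound up to a constant and a logarithmic factor.
Jeffrey and Mare \cite{JM} listed all products of classes that are equal to $\SU(2)$.

The first question is known as the multiplicative Horn problem.
It was answered by a system of linear inequalities by Biswas \cite{Bi} for $\SU(2)$,
by Agnihotri and Woodward \cite{AW} and Belkale \cite{Be} for $\SU(n)$,
and by Teleman and Woodward \cite{TW} in general.
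Belkale and Kumar \cite{BK} and Ressayre \cite{Re} removed the redundant inequalities.
This answer is implicit: the inequalities are indexed by Gromov--Witten invariants equal to $1$,
and their number grows rapidly with $r$ and $k$.
Outside type $\mathbf{A}$, even a recursive description is left open in \cite{BK}.

We show that the size of a product is governed by $r$ explicit inequalities.
Let $h$ be the {\em dual} Coxeter number, and write $C(x)$ for the class given by a point $x$ of the fundamental alcove.
We call $C(\rho/h)$ the {\em balanced class}; in $\SU(n)$ it consists of the matrices with equally spaced eigenvalues.
Set
\[
\delta(x)=\rho-(\rho-hx)^+,
\]
where $v^+$ is the dominant Weyl conjugate of $v$. For $C_j=C(x_j)$ set
\[
\tau=\min_{1\le i\le r}\ \frac{(\omega_i,\ \delta(x_1)+\dots+\delta(x_k))}{(\omega_i,\rho)}\,,
\]
where the $\omega_i$ are the fundamental weights. We prove the following for all types and all $k$.
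\begin{enumerate}
\item[(a)] The product $C_1\cdots C_k$ contains the balanced class if and only if $\tau\ge1$.
Every product having a balanced factor is described in closed form.
\item[(b)] Let $\epsilon>0$ and $\beta=(2+\log r)/(2r\epsilon^2)$.
The Haar measure of $C_1\cdots C_k$ is at most $\beta$ if $\tau\le1-\epsilon$,
and at least $1-\beta$ if $\tau\ge 1+\epsilon$.
\item[(c)] If $\tau\ge2$, then $C_1\cdots C_k=G$. In no group can the number $2$ be decreased.
\end{enumerate}
Thus the number of conjugates of a given element that are needed to write the balanced class is found exactly,
and the number needed to write a typical element is found asymptotically as $r\to\infty$, uniformly in the given element.
We have not met (a) or (b) in the literature, even for $\SU(n)$.
We do not compute $\cn(C)$ exactly: our formula gives it within a factor of $2$, and both extremes occur.

The paper is arranged as follows.
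Notation is fixed in Section \ref{s:notation}.
In Section \ref{s:delta} we study $\delta$ and deduce from two theorems of \cite{TW} and \cite{BK}
a sufficient condition for a class to lie in a product.
The main work is done in Section \ref{s:fusion}, where we obtain a matching necessary condition from the fusion rules at level $mh$.
There we use the fact, due to Kostant \cite{Ko2} and Kac \cite{Kac1}, that irreducible characters take only the values $0,\pm1$ on the balanced class,
and a reduction to restricted weights modelled on the tensor product theorem of Steinberg \cite{St}.
In Section \ref{s:products} we combine the two conditions into our main result, Theorem \ref{t:main}, and deduce (a) and (c).
Assertion (b) is proved in Section \ref{s:Haar}.
Sections \ref{s:SU} and \ref{s:E8} contain examples.

\section{Notation}\label{s:notation}

Throughout, $G$ is compact, connected, simply connected and simple, of rank $r$;
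for the other isogeny types see Remark \ref{r:isogeny}.
Let $T$ be a maximal torus, $W$ the Weyl group, and $V=(2\pi i)^{-1}\operatorname{Lie}T$.
For $x\in V$ we write $e(x)=\exp(2\pi i x)\in T$.
We identify $V$ with its dual by the $W$-invariant inner product for which the long roots have squared length $2$.

Let $\Phi\subset V$ be the root system, $\alpha_1,\dots,\alpha_r$ a system of simple roots,
$\omega_1,\dots,\omega_r$ the fundamental weights, and $\theta$ the highest root.
Let $P$ be the weight lattice and $Q^\vee\subset P$ the coroot lattice. Set
\[
\rho=\half\sum_{\alpha>0}\alpha=\sum_i\omega_i,\qquad h=1+(\rho,\theta),\qquad b=\rho/h.
\]
Then $h\ge r+1$, and (see e.g.\ \cite[Lemma 3.4]{BK})
\begin{equation}\label{e:Killing}
\sum_{\alpha>0}(\alpha,x)\,\alpha=hx\qquad\text{for all }x\in V.
\end{equation}

We write $x\preceq y$ if $y-x$ is a linear combination of simple roots with nonnegative {\em real} coefficients,
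that is, if $(\omega_i,x)\le(\omega_i,y)$ for all $i$.
A dominant vector is $\succeq0$.
For $x\in V$, the dominant vector in $Wx$ is denoted by $x^+$. We have $x\preceq x^+$ and
\begin{equation}\label{e:max}
(\omega_i,x^+)=\max_{w\in W}\,(w\omega_i,x).
\end{equation}
Set $x^*=-w_0x$, where $w_0\in W$ is the longest element.
The linear involution $x\mapsto x^*$ preserves the order and fixes $\rho$, and $(-x)^+=(x^*)^+=(x^+)^*$.

The fundamental alcove is the simplex
\[
\Delta=\{x\in V\mid 0\le(\alpha,x)\le1\text{ for all roots }\alpha>0\}.
\]
For an integer $N\ge1$, the simplex $N\Delta$ is a fundamental domain for the group $\Wt_N=W\ltimes NQ^\vee$,
which is generated by the reflections in its walls.
We denote by $\sgn$ the sign character of this group.
For $x\in\Delta$, let $C(x)$ be the conjugacy class of $e(x)$.
Each class is equal to $C(x)$ for exactly one $x\in\Delta$, and $C(x)^{-1}=C(x^*)$.
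The point $b$ is interior to $\Delta$, and $\rho$ is the only weight interior to $h\Delta$.

For $n\ge2$ set
\[
\cP_n=\{(x_1,\dots,x_n)\in\Delta^n\mid 1\in C(x_1)\cdots C(x_n)\}.
\]
Thus $C(y)\subset C(x_1)\cdots C(x_k)$ if and only if $(x_1,\dots,x_k,y^*)\in\cP_{k+1}$.

\section{The vector $\delta$ of a conjugacy class}\label{s:delta}

\begin{definition}
For $x\in\Delta$ we set
\[
\eta(x)=(\rho-hx)^+,\qquad \delta(x)=\rho-\eta(x).
\]
If $g\in C=C(x)$, we also write $\delta(g)$ or $\delta(C)$ for $\delta(x)$, and similarly for $\eta$.
\end{definition}

In terms of the Kac coordinates $s_i=(\alpha_i^\vee,x)$, we have $\rho-hx=\sum_i(1-hs_i)\omega_i$.
To find $\eta(x)$, one applies simple reflections to this vector until no coefficient is negative.
The maps $\eta$ and $\delta$ are continuous and commute with $x\mapsto x^*$. We have $\eta(b)=0$ and $\delta(b)=\rho$.

\begin{lemma}\label{l:delta}
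Let $x\in\Delta$.
\begin{enumerate}
\item[(i)] We have $0\preceq\delta(x)\preceq hx$.
\item[(ii)] If $e(x)$ is central, then $\delta(x)=0$. Otherwise $(\omega_i,\delta(x))>0$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $\delta(x)\preceq hx$ is the inequality $\rho-hx\preceq(\rho-hx)^+$.
By \eqref{e:Killing},
\begin{equation}\label{e:zonotope}
\rho-hx=\sum_{\alpha>0}\bigl(\half-(\alpha,x)\bigr)\alpha,
\end{equation}
and all the coefficients lie in $[-\half,\half]$.
Hence for $\xi\in W\omega_i$ we have
\begin{equation}\label{e:bound}
(\xi,\rho-hx)\le\half\sum_{\alpha>0}|(\alpha,\xi)|=(\omega_i,\rho).
\end{equation}
By \eqref{e:max} this gives $\delta(x)\succeq0$.

If $e(x)$ is central, then $(\alpha,x)\in\{0,1\}$ for all $\alpha>0$.
In this case \eqref{e:zonotope} is the half-sum of the roots that are positive on the regular vector $\epsilon\rho-x$, for small $\epsilon>0$.
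It is therefore conjugate to $\rho$, and $\delta(x)=0$.

Now assume that $(\omega_i,\delta(x))=0$ for some $i$. Then \eqref{e:bound} is an equality for some $\xi\in W\omega_i$.
It follows that $(\alpha,x)\in\Z$ for all $\alpha$ in the set $\Psi=\{\alpha\in\Phi\mid(\alpha,\xi)\ne0\}$.
The span of $\Psi$ is stable under the reflection in any root, so it is equal to $V$.
If $\gamma\in\Phi\smallsetminus\Psi$, we can therefore find $\alpha\in\Psi$ with $(\alpha,\gamma)>0$.
Then $\alpha-\gamma\in\Psi$, whence $(\gamma,x)\in\Z$. Thus $e(x)$ is central.
\end{proof}

We recall two known results.
For each $i$, consider the flag variety of $G_{\mathbb C}$ given by the maximal parabolic subgroup attached to $\alpha_i$.
Its Schubert classes $\sigma_u$ are indexed by the minimal coset representatives $u\in W$, the Schubert variety of $u$ having dimension equal to the length of $u$.
Let $S_{n,i}$ be the finite set of tuples $(u_1,\dots,u_n;d)$, with $d\in\Z_{\ge0}$, for which the Gromov--Witten invariant
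$\langle\sigma_{u_1},\dots,\sigma_{u_n}\rangle_d$ is equal to $1$.
We use the conventions of \cite{BK}.

\begin{theorem}[Teleman and Woodward {\cite[Theorem 1.1]{TW}}, see also {\cite[Theorem 1.1]{BK}}]\label{t:TW}
A point $(x_1,\dots,x_n)\in\Delta^n$ lies in $\cP_n$ if and only if
\[
\sum_j(u_j\omega_i,x_j)\le d\qquad\text{for all $i$ and all }(u_1,\dots,u_n;d)\in S_{n,i}.
\]
In particular, $\cP_n$ is a rational convex polytope.
\end{theorem}

\begin{theorem}[Belkale and Kumar {\cite[Theorem 3.3]{BK}}]\label{t:BK}
If $(u_1,\dots,u_n;d)\in S_{n,i}$, then
\[
hd\ \ge\ (n-2)(\omega_i,\rho)+\sum_j(u_j\omega_i,\rho).
\]
\end{theorem}

We explain how this is read off from \cite{BK}.
Set $\psi_u=\rho-2\rho_L+u^{-1}\rho$, where $\rho_L$ is the half-sum of the positive roots orthogonal to $\omega_i$.
After the fundamental coweight is replaced by its positive multiple $\omega_i$, the inequality of \cite{BK} is
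\[
\Bigl(\psi_1-\sum_j\psi_{u_j},\ \omega_i\Bigr)+d\sum_{\alpha>0}(\alpha,\omega_i)(\alpha,\alpha_i^\vee)\ge0,
\]
where $\psi_1$ corresponds to the identity of $W$.
Here $(\psi_u,\omega_i)=(\omega_i,\rho)+(u\omega_i,\rho)$, and the last sum is equal to $h$ by \eqref{e:Killing}.

\begin{proposition}\label{p:sufficient}
Let $n\ge2$ and $x_1,\dots,x_n\in\Delta$. If $\sum_j\delta(x_j)\succeq2\rho$, then $(x_1,\dots,x_n)\in\cP_n$.
\end{proposition}

\begin{proof}
The hypothesis says that $\sum_j(\rho-hx_j)^+\preceq(n-2)\rho$.
Applying the involution $*$, we obtain $\sum_j(hx_j-\rho)^+\preceq(n-2)\rho$.
Let $(u_1,\dots,u_n;d)\in S_{n,i}$. By \eqref{e:max},
\[
\sum_j(u_j\omega_i,\ hx_j-\rho)\le(n-2)(\omega_i,\rho).
\]
By Theorem \ref{t:BK} this implies $h\sum_j(u_j\omega_i,x_j)\le hd$, and Theorem \ref{t:TW} applies.
\end{proof}

\section{Fusion rules at level $mh$}\label{s:fusion}

Let $R=\Z[P]^W$ be the character ring of $G$. For any $\mu\in P$ set
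\[
A_\mu=\sum_{w\in W}\sgn(w)\,e^{w\mu},\qquad \chi_\mu=A_{\mu+\rho}/A_\rho\in R.
\]
The $\chi_\mu$ with $\mu$ dominant are the irreducible characters, and they form a basis of $R$.
For $f=\sum_\gamma f_\gamma e^\gamma\in R$ we have
\begin{equation}\label{e:Brauer}
A_\mu f=\sum_\gamma f_\gamma A_{\mu+\gamma},\qquad \chi_\mu f=\sum_\gamma f_\gamma\,\chi_{\mu+\gamma}.
\end{equation}

For an integer $\ell\ge1$ and weights $\lambda_1,\dots,\lambda_n\in P\cap\ell\Delta$, let $N_\ell(\lambda_1,\dots,\lambda_n)$
be the dimension of the space of conformal blocks of level $\ell$ on the projective line.
We need only the following two standard properties of these numbers.

\begin{theorem}\label{t:blocks}
Let $n=k+1\ge3$.
\begin{enumerate}
\item[(i)] {\rm(\cite[Section 1]{TW} and the references there.)}
Let $(x_1,\dots,x_n)\in\cP_n$, where all $x_j$ are rational and interior to $\Delta$.
Then there exists $\ell\ge1$ such that all $\ell x_j$ are weights and $N_\ell(\ell x_1,\dots,\ell x_n)\ne0$.
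\item[(ii)] {\rm(The Kac--Walton formula; see \cite{Te} and \cite[Chapter 4]{Ku}.)}
We have
\[
N_\ell(\lambda_1,\dots,\lambda_k,\mu^*)=F_{\ell,\mu}(\chi_{\lambda_1}\cdots\chi_{\lambda_k}),
\]
where $F_{\ell,\mu}\colon R\to\Z$ is the following additive map.
For $\nu\in P$, the value $F_{\ell,\mu}(\chi_\nu)$ is $\sgn(w)$ if $\nu+\rho=w(\mu+\rho)$ with $w\in\Wt_{\ell+h}$,
and it is $0$ if there is no such $w$.
\end{enumerate}
\end{theorem}

We now fix an integer $m\ge1$, and set
\[
M=m+1,\qquad F=F_{mh,\,m\rho}.
\]
The point of this choice is that both the shifted level $mh+h=Mh$ and the shifted weight $m\rho+\rho=M\rho$ are divisible by $M$.
For $f=\sum f_\gamma e^\gamma\in R$ we write $f^{[M]}=\sum f_\gamma e^{M\gamma}\in R$.

\begin{lemma}\label{l:F}
The map $F$ has the following properties.
\begin{enumerate}
\item[(i)] For $f,f'\in R$, the number $f(e(b))$ is an integer, and
\[F(f'f^{[M]})=f(e(b))\,F(f').\]
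\item[(ii)] Let $\nu_1,\dots,\nu_k$ be dominant weights.
If $F(\chi_{\nu_1}\cdots\chi_{\nu_k})\ne0$, then $\sum_j\nu_j\succeq m\rho$.
If $\sum_j\nu_j=m\rho$, then $F(\chi_{\nu_1}\cdots\chi_{\nu_k})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b$ is interior to $\Delta$, we have $A_\rho(e(b))\ne0$. For $\nu\in P$ set
\[\varepsilon(\nu)=A_\nu(e(b))/A_\rho(e(b)).\]
Since $(hQ^\vee,Wb)\subset\Z$, we have $\varepsilon(w\nu)=\sgn(w)\varepsilon(\nu)$ for all $w\in\Wt_h$.
Every weight in $h\Delta$ other than $\rho$ is fixed by a reflection in $\Wt_h$.
Hence $\varepsilon(w\rho)=\sgn(w)$ for $w\in\Wt_h$, and $\varepsilon$ vanishes outside the orbit $\Wt_h\,\rho$.
In particular, $\chi_\mu(e(b))=\varepsilon(\mu+\rho)$ is an integer.

Multiplication by $M$ takes the orbit $\Wt_h\,\rho$ to the orbit $\Wt_{Mh}(M\rho)$ and respects the signs. Therefore
\begin{equation}\label{e:F}
F(\chi_\mu)=
\begin{cases}
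\varepsilon(\nu)&\text{if }\mu+\rho=M\nu\text{ with }\nu\in P,\\
0&\text{if }\mu+\rho\notin MP.
\end{cases}
\end{equation}

To prove (i), we may take $f'=\chi_\mu$. Then $f'f^{[M]}=\sum_\gamma f_\gamma\,\chi_{\mu+M\gamma}$ by \eqref{e:Brauer}.
If $\mu+\rho\notin MP$, both sides of the required identity vanish.
If $\mu+\rho=M\nu$, then by \eqref{e:F} and \eqref{e:Brauer}
\[
F(f'f^{[M]})=\sum_\gamma f_\gamma\,\varepsilon(\nu+\gamma)=f(e(b))\,\varepsilon(\nu)=f(e(b))\,F(f').
\]

We prove (ii). Let $\mu$ be dominant with $F(\chi_\mu)\ne0$.
Then $\mu+\rho=M\nu$ for a strictly dominant weight $\nu$.
Hence $\mu-m\rho=M(\nu-\rho)$ is dominant, and $\mu\succeq m\rho$.
Moreover, $F(\chi_{m\rho})=1$.
It remains to note that $\chi_{\nu_1}\cdots\chi_{\nu_k}$ is the sum of $\chi_{\nu_1+\dots+\nu_k}$
and of irreducible characters with strictly smaller highest weights.
\end{proof}

We shall use the familiar fact that folding a point into the alcove brings it closer to the points of the alcove.

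\begin{lemma}\label{l:fold}
Let $p$ be interior to $N\Delta$, let $q\in N\Delta$, and let $q'\in\Wt_N\,q$. Then $(q-p)^+\preceq(q'-p)^+$.
\end{lemma}

\begin{proof}
If $q'\ne q$, then some wall of $N\Delta$ strictly separates $q'$ from $p$.
Let $s$ be the reflection in this wall, and $\bar s\in W$ its linear part.
The vector $sq'-p$ lies strictly inside the segment joining $q'-p$ to $\bar s(q'-p)$.
The function \eqref{e:max} is convex and $W$-invariant, so $(sq'-p)^+\preceq(q'-p)^+$.
Moreover, $|sq'-p|<|q'-p|$. The orbit is discrete, so after finitely many such steps we arrive at $q$.
\end{proof}

Consider the ideal
\[I=\{f\in R\mid F(ff')=0\text{ for all }f'\in R\},\]
and the set of {\em restricted} weights
\[
X=\Bigl\{\sum_i n_i\omega_i\ \Big|\ n_i\in\Z,\ 0\le n_i\le m\Bigr\}.
\]
Note that $\nu\mapsto m\rho-\nu$ is an involution of $X$.
The next proposition says that, modulo $I$, a character behaves as if its highest weight were given by $\delta$.

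\begin{proposition}\label{p:reduce}
Let $x\in\Delta$ be such that $\lambda=mhx$ is a weight.
Then $\chi_\lambda$ is congruent modulo $I$ to an integral linear combination of characters $\chi_\nu$
with $\nu\in X$ and $\nu\preceq m\,\delta(x)$.
\end{proposition}

\begin{proof}
First we show that the $\chi_\nu$ with $\nu\in X$ span $R/I$.
A dominant weight $\mu\notin X$ can be written as $\mu=\nu+M\gamma$, where $\nu\in X$ and $\gamma\ne0$ is a dominant weight.
The element $\chi_\nu\chi_\gamma^{[M]}$ is the sum of $\chi_\mu$ and of an integral combination of irreducible characters with highest weights $\prec\mu$.
By Lemma \ref{l:F}(i), it is congruent modulo $I$ to $\chi_\gamma(e(b))\chi_\nu$, and $\nu\prec\mu$.
Only finitely many dominant weights are $\prec\mu$, so the assertion follows by induction.

Thus we may write
\[\chi_\lambda\equiv\sum_{\nu\in X}c_\nu\chi_\nu\pmod I.\]
It suffices to prove that $\nu\preceq m\,\delta(x)$ when $\nu$ is maximal, for the order $\preceq$, among the weights with $c_\nu\ne0$.
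By Lemma \ref{l:F}(ii), the number $F(\chi_{\nu'}\chi_{m\rho-\nu})$ vanishes unless $\nu'\succeq\nu$, and it is equal to $1$ for $\nu'=\nu$.
Therefore
\[
F(\chi_\lambda\,\chi_{m\rho-\nu})=c_\nu\ne0.
\]
By \eqref{e:Brauer}, there is a weight $\gamma$ occurring in $\chi_{m\rho-\nu}$ such that $F(\chi_{\lambda+\gamma})\ne0$.
This means that $\lambda+\rho+\gamma\in\Wt_{Mh}(M\rho)$.
We apply Lemma \ref{l:fold} with
\[N=Mh,\qquad p=\lambda+\rho,\qquad q=M\rho,\qquad q'=p+\gamma.\]
The point $p$ is interior to $N\Delta$, because it is strictly dominant and $(p,\theta)\le mh+h-1$. We obtain
\[
m\,\eta(x)=(m\rho-\lambda)^+\preceq\gamma^+\preceq m\rho-\nu.
\]
Thus $\nu\preceq m\,\delta(x)$, as required.
\end{proof}

\begin{theorem}\label{t:necessary}
Let $x_1,\dots,x_k\in\Delta$. If $C(b)\subset C(x_1)\cdots C(x_k)$, then $\sum_j\delta(x_j)\succeq\rho$.
\end{theorem}

\begin{proof}
For $k=1$ we have $x_1=b$, and there is nothing to prove. Let $k\ge2$.
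The tuples $(x_1,\dots,x_k)$ with $(x_1,\dots,x_k,b)\in\cP_{k+1}$ form a rational convex polytope.
By Proposition \ref{p:sufficient}, this polytope contains $(b,\dots,b)$.
Hence its rational points having all $x_j$ interior to $\Delta$ are dense in it.
Since $\delta$ is continuous, it suffices to consider such a point.

Choose $\ell$ as in Theorem \ref{t:blocks}(i).
Since $\ell b=\ell\rho/h$ is a weight, we have $\ell=mh$ for an integer $m\ge1$.
Set $\lambda_j=mhx_j$. By Theorem \ref{t:blocks}(ii),
\[F(\chi_{\lambda_1}\cdots\chi_{\lambda_k})\ne0.\]
Since $I$ is an ideal on which $F$ vanishes, we may replace each $\chi_{\lambda_j}$ by the combination given by Proposition \ref{p:reduce}.
After expanding the product, we find dominant weights $\nu_j\preceq m\,\delta(x_j)$ with $F(\chi_{\nu_1}\cdots\chi_{\nu_k})\ne0$.
By Lemma \ref{l:F}(ii),
\[
m\rho\preceq\sum_j\nu_j\preceq m\sum_j\delta(x_j).\qedhere
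\]
\end{proof}

\section{Products of conjugacy classes}\label{s:products}

We can now prove our main result.
It encloses the multiplicative Horn problem between two explicit conditions, which coincide for the balanced class.

\begin{theorem}\label{t:main}
Let $G$ be a compact, connected, simply connected, simple Lie group.
Let $C_1,\dots,C_k$ be conjugacy classes in $G$, where $k\ge1$, and let $g\in G$.
Set $\sigma=\delta(C_1)+\dots+\delta(C_k)$.
\begin{enumerate}
\item[(i)] If $g\in C_1\cdots C_k$, then $\sigma\succeq\rho-\eta(g)$.
\item[(ii)] If $\sigma\succeq\rho+\eta(g)^*$, then $g\in C_1\cdots C_k$.
\end{enumerate}
In particular, $C(b)\subset C_1\cdots C_k$ if and only if $\sigma\succeq\rho$.
\end{theorem}

Assertion (i) can be restated as the triangle inequality $\delta(gg')\preceq\delta(g)+\delta(g')$.

\begin{proof}
Let $g\in C(y)$, where $y\in\Delta$.

We prove (i). Set $x_0=(b-y)^+$.
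For every root $\alpha>0$, both $(\alpha,b)$ and $(\alpha,y)$ lie in $[0,1]$, so $|(\alpha,b-y)|\le1$. Hence $x_0\in\Delta$.
Since $e(b)=e(b-y)\,e(y)$, we have
\[C(b)\subset C(x_0)\,C_1\cdots C_k.\]
Theorem \ref{t:necessary} gives $\delta(x_0)+\sigma\succeq\rho$.
By Lemma \ref{l:delta}(i), $\delta(x_0)\preceq hx_0=\eta(y)$, and (i) follows.

In (ii), the hypothesis says that $\sigma+\delta(y^*)\succeq2\rho$.
By Proposition \ref{p:sufficient} we have $1\in C_1\cdots C_k\,C(y)^{-1}$, as required.
The last assertion holds because $\eta(b)=0$.
\end{proof}

\begin{corollary}\label{c:balanced}
In the notation of Theorem \ref{t:main},
\[
C_1\cdots C_k\,C(b)=\{g\in G\mid \eta(g)^*\preceq\sigma\}.
\]
This product is equal to $G$ if and only if $\sigma\succeq\rho$.
\end{corollary}

\begin{proof}
An element $g\in C(y)$ lies in the product if and only if $C(b)\subset C_k^{-1}\cdots C_1^{-1}C(y)$.
By Theorem \ref{t:main} this is equivalent to $\sigma^*+\delta(y)\succeq\rho$, that is, to $\eta(y)^*\preceq\sigma$.
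By Lemma \ref{l:delta}, we have $\eta(y)^*\preceq\rho$ for all $y$, with equality for $y=0$.
\end{proof}

Thus both parts of Theorem \ref{t:main} are best possible for every $g$.
The inequality in (i) is an equality for $k=1$, and the condition in (ii) is necessary as soon as one of the factors is balanced.

\begin{definition}
We denote by $\tau(C_1,\dots,C_k)$ the largest real number $\tau$ such that $\sum_j\delta(C_j)\succeq\tau\rho$.
For a noncentral class $C$ we set
\[
\kappa(C)=\frac1{\tau(C)}=\max_{1\le i\le r}\ \frac{(\omega_i,\rho)}{(\omega_i,\delta(C))}\,.
\]
This number is finite by Lemma \ref{l:delta}(ii). For $k$ equal factors $C$ we have $\tau=k/\kappa(C)$.
\end{definition}

\begin{corollary}\label{c:cover}
If $\tau(C_1,\dots,C_k)\ge2$, then $C_1\cdots C_k=G$, and for no $G$ can the number $2$ be replaced by a smaller one.
For a noncentral class $C$, the power $C^k$ contains $C(b)$ if and only if $k\ge\kappa(C)$, and
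\[
\lceil\kappa(C)\rceil\le\cn(C)\le\lceil2\kappa(C)\rceil.
\]
\end{corollary}

\begin{proof}
Since $\eta(g)^*\preceq\rho$ for all $g$, the first assertion follows from Theorem \ref{t:main}(ii).
For $0\le s<1$ we have $\delta(sb)=s\rho$, so $\tau(C(sb),C(b))=1+s$, while $1\notin C(sb)\,C(b)$.
The remaining assertions follow from the first one and from the last assertion of Theorem \ref{t:main}.
\end{proof}

\begin{remark}\label{r:isogeny}
By Lemma \ref{l:delta}(ii) and the triangle inequality, $\delta(zg)=\delta(g)$ for every central element $z$.
Hence $\delta$ and $\eta$ are defined on any quotient of $G$ by a central subgroup.
An element of the quotient lies in a product of classes if and only if one of its lifts lies in the product of chosen lifts of these classes.
It follows that the results of this section and of the next one hold for every compact connected Lie group with simple Lie algebra.
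\end{remark}

\section{The Haar measure of a product}\label{s:Haar}

Let $\vol$ denote the Haar probability measure on $G$. For $g\in G$ set
\[
t(g)=\max_{1\le i\le r}\ \frac{(\omega_i,\eta(g))}{(\omega_i,\rho)}\,.
\]
Then $\eta(g)\preceq t(g)\rho$ and $\eta(g)^*\preceq t(g)\rho$.
We show that $t$ is small on most of the group when the rank is large.

\begin{lemma}\label{l:moment}
We have $\displaystyle\int_G t(g)^2\,dg\le\frac{2+\log r}{2r}$\,.
\end{lemma}

\begin{proof}
Since $|(\alpha,\omega_i)|\le\sqrt2\,|\omega_i|$ for every root $\alpha$, formula \eqref{e:Killing} gives
\[
(\omega_i,\rho)=\half\sum_{\alpha>0}(\alpha,\omega_i)\ge\frac1{2\sqrt2\,|\omega_i|}\sum_{\alpha>0}(\alpha,\omega_i)^2=\frac{h\,|\omega_i|}{2\sqrt2}\,.
\]
Therefore
\begin{equation}\label{e:t}
t(g)^2\le 8\,|\eta(g)|^2/h^2.
\end{equation}

Let $g\in C(y)$. Again by \eqref{e:Killing},
\[
|\eta(g)|^2=|\rho-hy|^2=|\rho|^2-h\sum_{\alpha>0}(\alpha,y)\bigl(1-(\alpha,y)\bigr).
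\]
We substitute the Freudenthal--de Vries formula $|\rho|^2=h\dim G/12$ (see \cite[Chapter 12]{Kac2}) and the Fourier series
\[
s(1-s)=\frac16-\frac1{\pi^2}\sum_{n\ge1}\frac{\cos2\pi ns}{n^2}\qquad(0\le s\le1).
\]
This gives the uniformly convergent expansion
\begin{equation}\label{e:Fourier}
|\eta(g)|^2=\frac h{2\pi^2}\sum_{n\ge1}\frac{\tr\Ad(g^n)}{n^2}\,.
\end{equation}

The integral over $G$ of an element $f\in R$ is the constant term of $f\,e^{-\rho}A_\rho$.
We apply this to $f=r+\sum_{\alpha\in\Phi}e^{n\alpha}$, which represents the function $g\mapsto\tr\Ad(g^n)$.
If $w\rho=\rho-n\alpha$, then a comparison of lengths shows that $n=(\rho,\alpha^\vee)$, and then $w$ is the reflection in $\alpha$. Hence
\[
\int_G\tr\Ad(g^n)\,dg=r-\#\{\alpha\in\Phi\mid(\rho,\alpha^\vee)=n\}.
\]
The number of coroots of height $n$ is equal to the number of exponents of $W$ that are $\ge n$, see \cite{Ko1}.
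So the integral is the number of exponents that are $<n$.
The exponents are positive integers, and they are distinct except for one repetition in type $\DD_r$ with $r$ even.
The integral is therefore at most $\min(n,r)$.

Since $\sum_{n\ge1}\min(n,r)/n^2\le2+\log r$, we obtain from \eqref{e:t} and \eqref{e:Fourier} that
\[
\int_G t(g)^2\,dg\le\frac{4(2+\log r)}{\pi^2h}\le\frac{2+\log r}{2r}\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:threshold}
Let $C_1,\dots,C_k$ be conjugacy classes in $G$, and set $\tau=\tau(C_1,\dots,C_k)$.
Let $\epsilon>0$, and set $\beta=(2+\log r)/(2r\epsilon^2)$.
\begin{enumerate}
\item[(i)] If $\tau\le1-\epsilon$, then $\vol(C_1\cdots C_k)\le\beta$.
\item[(ii)] If $\tau\ge1+\epsilon$, then $\vol(C_1\cdots C_k)\ge1-\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:moment} and Chebyshev's inequality, the set where $t(g)\ge\epsilon$ has measure at most $\beta$.
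If $g\in C_1\cdots C_k$, then $\tau\ge1-t(g)$ by Theorem \ref{t:main}(i).
So in case (i) the product is contained in this set.
If $\tau\ge1+t(g)$, then $g\in C_1\cdots C_k$ by Theorem \ref{t:main}(ii).
So in case (ii) the product contains the complement of this set.
\end{proof}

\begin{corollary}\label{c:threshold}
Fix $\epsilon\in(0,1)$. As $r\to\infty$, uniformly over all $G$ of rank $r$ and all noncentral classes $C$,
we have $\vol(C^k)\to0$ for $k\le(1-\epsilon)\kappa(C)$, and $\vol(C^k)\to1$ for $k\ge(1+\epsilon)\kappa(C)$.
\end{corollary}

Indeed, for $k$ equal factors we have $\tau=k/\kappa(C)$.

\section{Example: involutions in $\SU(n)$}\label{s:SU}

Let $G=\SU(n)$. Then $V$ is the hyperplane $\sum x_j=0$ in $\R^n$, and $h=n$.
The coordinates of $\rho$ are $(n+1)/2-j$ for $j=1,\dots,n$, and $(\omega_i,\rho)=i(n-i)/2$.
The number $(\omega_i,\eta(x))$ is the sum of the $i$ largest among the numbers $(n+1)/2-j-nx_j$.

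Write $n=a+c$ with $1\le a\le c$, and let $J_a=C(\omega_a/2)$.
The elements of $J_a$ are scalar multiples of involutions whose $(-1)$-eigenspace has dimension $a$.
The vector $\rho-n\omega_a/2$ is the concatenation of the Weyl vectors of $\SU(a)$ and $\SU(c)$.
For integers $0\le p\le a$ and $0\le q\le c$ set
\[
D=p(a-p)+q(c-q),\qquad E=p(c-q)+q(a-p).
\]
Then $D/2$ is the sum of the first $p$ coordinates of the first block and the first $q$ coordinates of the second block,
and $D+E=(p+q)(n-p-q)$. Hence
\[
\tau(J_a)=\min_{0<p+q<n}\ \frac E{D+E}\,.
\]
For $(p,q)=(0,1)$ the fraction is $a/(n-1)$. It is always at least $a/n$, because
\[
a(cE-aD)=(c^2-a^2)\,p(a-p)+(cp-aq)^2\ge0.
\]
We obtain
\[
(n-1)/a\ \le\ \kappa(J_a)\ \le\ n/a.
\]
Thus, for large $n$, most elements of $\SU(n)$ lie in $J_a^k$ as soon as $k\ge(1+\epsilon)n/a$,
and all elements do as soon as $k\ge2n/a$.

We show that for $a=1$ the upper bound of Corollary \ref{c:cover} is attained.
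Here the fraction is $1/(n-q)$ for $p=0$ and $1/(q+1)$ for $p=1$.
Hence $\kappa(J_1)=n-1$ and $\cn(J_1)\le2n-2$.

Conversely, assume that $J_1^k=G$. Then every unitary matrix of determinant $(-1)^k$ is a product of $k$ reflections.
This applies to the scalar $e^{2\pi i\psi}$, where $n\psi=n-1$ for even $k$, and $n\psi=n-\half$ for odd $k$.
A reflection has the form $\exp(\pi i\Pi)$, where $\Pi$ is an orthogonal projection of rank one.
Along a path $s\mapsto u\exp(2\pi is\Pi)$ with $u$ unitary, the eigenvalues can be written as $e^{2\pi i\psi_j(s)}$ with analytic $\psi_j$.
For an orthonormal basis of eigenvectors $v_j$ we have $\psi_j'=\langle\Pi v_j,v_j\rangle\ge0$, and $\sum_j\psi'_j=1$.
Following $k$ such paths from the identity, we arrive at $n$ nonnegative numbers with sum $k/2$, all congruent to $\psi$ modulo $1$.
Hence $k/2\ge n\psi\ge n-1$. We conclude that
\[\cn(J_1)=2n-2=2\kappa(J_1).\]

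\section{Example: involutions in $\EE_8$}\label{s:E8}

Let $G$ be of type $\EE_8$. We use the coordinates and the numbering of \cite[Planche VII]{Bou}, so that
\[
h=30,\qquad\rho=(0,1,2,3,4,5,6,23),\qquad\alpha_1=\half(1,-1,-1,-1,-1,-1,-1,1).
\]
There are two classes of involutions.
The class $A=C(\omega_1/2)$ has centralizer of type $\DD_8$,
and the class $B=C(\omega_8/2)$ has centralizer of type $\EE_7\mathbf{A}_1$.

We compute $\eta$. We sort the coordinates of $\rho-30x$ by means of the Weyl group of $\DD_8$;
each arrow below is the reflection in $\alpha_1$ followed by sorting:
\begin{align*}
A:\quad&(0,1,2,3,4,5,6,7)\to\half(-1,1,3,3,5,5,7,21)\to(0,0,1,1,2,2,3,11),\\
B:\quad&(0,1,2,3,4,5,8,9)\to\half(-1,1,3,3,5,7,9,25)\to(0,0,1,1,2,3,4,13).
\end{align*}
The last vectors are dominant, and we find
\[
\delta(A)=\omega_2+\omega_3+\omega_5+\omega_7,\qquad\delta(B)=\omega_2+\omega_3+\omega_5.
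\]
The inner products with the fundamental weights are:
\[
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\ \hline
(\omega_i,\rho)&46&68&91&135&110&84&57&29\\
(\omega_i,\delta(A))&24&36&48&71&58&44&30&15\\
(\omega_i,\delta(B))&20&30&40&59&48&36&24&12
\end{array}
\]
For both classes the ratio to the first row is smallest at $i=8$.
Hence $A^pB^q$ contains the balanced class if and only if $15p+12q\ge29$, and it is equal to $G$ if $15p+12q\ge58$.
In particular, $\kappa(A)=29/15$ and $\kappa(B)=29/12$.

The class $A$ contains an element $s$ that acts on $T$ by inversion, namely the Chevalley involution.
Every element of $T$ can be written as $u^2=(usu^{-1})\,s$ with $u\in T$.
Thus $\cn(A)=2=\lceil\kappa(A)\rceil$, and the lower bound of Corollary \ref{c:cover} is attained.

\end{document}
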